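\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kB}{\mathscr{B}}
\newcommand{\kH}{\mathscr{H}}
\newcommand{\kM}{\mathscr{M}}
\newcommand{\kZ}{\mathscr{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lat}{\operatorname{Lat}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Commutants of unicellular operators]{On the commutants of unicellular operators on Hilbert space}
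\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{47A15, 47L35, 47B37}

\begin{abstract}
An operator on a complex Hilbert space is \emph{unicellular} if its invariant subspaces form a chain. We answer in the negative the question whether such an operator must have an abelian commutant. Arbitrarily close in norm to the Volterra operator $V$, we find a compact operator which has exactly the same invariant subspaces as $V$, and whose commutant contains a free algebra on infinitely many compact generators. This contrasts with Sarason's theorem that the commutant of $V$ is the weakly closed algebra generated by $V$. We also show that $\omega+2$ is the least ordinal which occurs as the invariant subspace lattice of a compact operator with non-abelian commutant.
\end{abstract}

\maketitle

\section{Introduction}

For a bounded operator $T$ on a separable complex Hilbert space $\kH$, write $\Lat T$ for its lattice of closed invariant subspaces, $\{T\}'$ for its commutant, and $\mathscr{W}(T)$ for the weakly closed unital algebra that it generates. The operator $T$ is called \emph{unicellular} if $\Lat T$ is totally ordered by inclusion. A unicellular matrix is similar to a single Jordan block, and commutes only with polynomials in itself. The basic example in infinite dimensions is the Volterra operator,
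$$(Vf)(x)=\int_0^x f(y)\,dy,\qquad f\in L^2(0,1).$$
Its invariant subspaces are the spaces $L^2(t,1)$, $0\le t\le 1$ (see \cite{brodskii}, \cite{donoghue}), and its commutant behaves like that of a Jordan block.

\medskip
\noindent{\bf Sarason's theorem} (see \cite{sarason}).
\textsl{The commutant of $V$ is $\mathscr{W}(V)$. In particular, it is abelian.}
\medskip

The equality $\{T\}'=\mathscr{W}(T)$ also holds for the unicellular unilateral weighted shifts of Donoghue \cite{donoghue}, by a theorem of Shields and Wallen \cite{shields_wallen}, and for unicellular contractions of class $C_0$ (see \cite[Theorem IV.1.2]{bercovici}). An operator with no non-trivial invariant subspace is unicellular in a degenerate way, and for the recent example in \cite{T2} the commutant is again abelian. For arbitrary unicellular operators, Rosenthal proved the following.

\medskip
\noindent{\bf Corollary 1 in \cite{rosenthal68}.}
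\textsl{If $T$ is unicellular and $A\in\{T\}'$, then $\Lat T\subseteq\Lat A$.}
\medskip

Thus, on each individual vector, every $A\in\{T\}'$ can be approximated by polynomials in $T$. The question is whether the conclusion of Sarason's theorem follows from unicellularity alone: \emph{must a unicellular operator satisfy $\{T\}'=\mathscr{W}(T)$, or at least have an abelian commutant?} We have not traced the first printed formulation of this question, and we know of no earlier answer. Both $T$ and $T^*$ have cyclic vectors when $T$ is unicellular (see \cite[Chapter 4]{RR}), but cyclicity does not force the commutant to be abelian (see \cite{DGH}). We show that the answer is negative, even for compact operators with the same lattice as $V$.

\medskip
\noindent{\bf The Main Result} (see Theorem \ref{thm:main}).
\textsl{For every $\ep>0$ there are compact operators $T,A_1,A_2,\ldots$ on $L^2(0,1)$ with the following properties.
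\begin{itemize}
\item[(i)] $\Lat T=\Lat V$, and $\|T-V\|<\ep$.
\item[(ii)] Each $A_j$ commutes with $T$, and $f(A_1,A_2,\ldots)\neq0$ for every non-zero polynomial $f$ in non-commuting variables.
\end{itemize}
In particular, $\{T\}'$ satisfies no polynomial identity, and $\mathscr{W}(T)$ is not maximal abelian.}
\medskip

Unicellular operators with well-ordered lattices longer than Donoghue's were constructed by Rosenthal \cite{rosenthal70}, Harrison and Longstaff \cite{HL}, and Barr\'ia and Davidson \cite{BD}. In Proposition \ref{prop:shift}, we find the first ordinal at which commutativity can fail for a compact operator. It is $\omega+2$.

The proof of the main result starts from operators similar to a direct sum of equal Jordan blocks. These have large commutants, but are far from unicellular. We lengthen the blocks by a long tail with small weights, and change the similarity so that any vector with a substantial component in an upper block acquires a component in the tail of a lower block. Polynomials in the operator then carry this vector close to a prescribed vector of the lower block. The difficulty is that the change of similarity is very large, while a given non-commuting family in the commutant must move only slightly. We arrange that some members of the family almost commute with the change, and we multiply the others by a polynomial which almost annihilates it. Baire's theorem completes the construction.

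Some of the ingredients have a history. Adjoining blocks on rapidly separated scales, in order to control the orbits of a compact set of vectors, is familiar from Read's work \cite{read}. Extending a unicellular shift by finitely many dimensions goes back to \cite{rosenthal70}, and finite-dimensional extensions of triangular operators are a known source of counterexamples (see \cite{wogen}, \cite{HLW}).

\section{Preliminaries}

This section describes an open condition which forces inclusions between invariant subspaces, and the finite-rank operators on which we shall verify it. For background on invariant subspaces, see \cite{RR}.

\medskip
\noindent\textbf{Notations.}
For vectors $x,y$, the operator $\ip{\,\cdot\,}{y}x$ is written $xy^*$. For $0<s\le\infty$ we put $\kH_s:=L^2(0,s)$, regarded as a subspace of $\kH_\infty$, and we put $\kH_s:=\{0\}$ for $s\le0$. For $n\in\N$, we identify $\kH_n$ with $\kH_1\otimes\C^n$ by translation. If $v_0,\ldots,v_{n-1}$ is the standard basis of $\C^n$, then $\kH_1\otimes v_j=L^2(j,j+1)$. A subset of a complete metric space is \emph{residual} if it contains a countable intersection of dense open sets. By Baire's theorem, residual sets are dense.

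\begin{definition}
Let $T$ be a compact operator on $\kH$, let $\psi,u\in\kH$, and let $\ep>0$. We say that $T$ \emph{links $\psi$ to $u$ within $\ep$} if, for every $x\in\kH$ with $\|x\|\le1$ and $|\ip{x}{\psi}|\ge\ep$, there is a polynomial $p$ such that
$$p(0)=0\quad\text{and}\quad\|p(T)x-u\|<\ep.$$
\end{definition}

\begin{lem}\label{lem:link}
Let $\psi,u\in\kH$.
\begin{itemize}
\item[(i)] For each $\ep>0$, the operators which link $\psi$ to $u$ within $\ep$ form a norm-open subset of the compact operators.
\item[(ii)] If $T$ links $\psi$ to $u$ within $\ep$ for arbitrarily small $\ep$, then every $\kM\in\Lat T$ which is not orthogonal to $\psi$ contains $u$.
\item[(iii)] Let $U$ be invertible, with $\|U\|,\|U^{-1}\|\le C$. If $T$ links $(U^{-1})^*\psi$ to $Uu$ within $\ep/C$, then $U^{-1}TU$ links $\psi$ to $u$ within $\ep$.
\end{itemize}
\end{lem}

\begin{proof}
\textsl{Proof of (i).} Suppose that $T$ links $\psi$ to $u$ within $\ep$. The set $X$ of vectors $x$ with $\|x\|\le1$ and $|\ip x\psi|\ge\ep$ is weakly compact. If $p(0)=0$, then $p(T)$ is compact, and hence weak-to-norm continuous on $X$. Therefore the sets
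$$\{x\in X:\|p(T)x-u\|<\ep'\},\qquad p(0)=0,\quad \ep'<\ep,$$
form a weakly open cover of $X$. Take a finite subcover, given by pairs $(p_j,\ep_j)$. Any compact $T'$ with $\|p_j(T')-p_j(T)\|<\ep-\ep_j$ for all $j$ links $\psi$ to $u$ within $\ep$.

\smallskip
\noindent\textsl{Proof of (ii).} Apply the definition to a unit vector $x\in\kM$ with $\ip x\psi\ne0$.

\smallskip
\noindent\textsl{Proof of (iii).} For $x\in X$, the hypothesis applies to $Ux/C$. It gives $p$ with $p(0)=0$ and $\|p(T)Ux/C-Uu\|<\ep/C$. Apply $U^{-1}$ and use the polynomial $p/C$.
\end{proof}

\begin{definition}
Let $e_1,\ldots,e_m$ be orthonormal vectors. An operator
\begin{equation}\label{eq:triangular}
a=\sum_{1\le i<j\le m}a_{ij}\,e_ie_j^*
\end{equation}
is \emph{regular} if $a_{i,i+1}\ne0$ for $1\le i<m$. By a \emph{partition} we mean points $0=t_0<t_1<\cdots<t_m<1$. A \emph{step operator} is an operator on $\kH_1$ of the form (\ref{eq:triangular}), where $e_i$ is the normalized indicator function of the interval $(t_{i-1},t_i)$ of a partition.
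\end{definition}

Every operator of the form (\ref{eq:triangular}) satisfies $a^m=0$. A step operator leaves $\kH_s$ invariant for all $s\le1$.

\begin{lem}\label{lem:regular}
Let $a$ in (\ref{eq:triangular}) be regular, let $\ip x{e_j}\ne0$, and let $1\le r<j$. Then each vector in $\spn\{e_1,\ldots,e_{j-r}\}$ equals $p(a)x$ for some polynomial $p$ divisible by $z^r$.
\end{lem}

\begin{proof}
We may assume that $j$ is the largest index with $\ip x{e_j}\neq0$. For $1\le i<j$, the vector $a^ix$ lies in $\spn\{e_1,\ldots,e_{j-i}\}$ and has non-zero coefficient at $e_{j-i}$. So $a^rx,\ldots,a^{j-1}x$ is a basis of $\spn\{e_1,\ldots,e_{j-r}\}$.
\end{proof}

\begin{remark}\label{rem:refine}
A step operator remains a step operator when points are added to its partition, and it can then be made regular by an arbitrarily small perturbation. As the mesh and $1-t_m$ tend to $0$, the projection onto $\spn\{e_1,\ldots,e_m\}$ tends strongly to the identity of $\kH_1$.
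\end{remark}

\section{An approximation theorem on bounded intervals}

We now introduce a space of operators, each accompanied by a family of elements of its commutant. The aim of this section is Theorem \ref{thm:bounded}, which says that a typical operator in this space is unicellular on a bounded interval.

Let $d\ge0$ and $n:=2^d$. For $0\le i<d$, define $r_i\in M_n(\C)$ by
\begin{equation}\label{eq:r}
r_iv_j:=\begin{cases}v_{j-2^i}&\text{if }2^i\le j<2^{i+1},\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{definition}\label{def:model}
Let $a$ be a step operator, let $q_0,\ldots,q_{d-1}$ be polynomials vanishing at $0$, and let $U$ be an invertible operator on $\kH_n$ with $U\kH_s=\kH_s$ for all $s\le n$. Put
$$T:=U^{-1}(a\otimes I)U,\qquad R_i:=U^{-1}\big(q_i(a)\otimes r_i\big)U\quad(0\le i<d),$$
and put $R_i:=0$ for $i\ge d$. Extend these operators by zero on $L^2(n,\infty)$. The sequence $(T,R_0,R_1,\ldots)$ is the \emph{model of order $d$} with data $(a,(q_i),U)$.

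We give the set of all sequences of compact operators on $\kH_\infty$ the product of the norm topologies, which is completely metrizable. The closure of the set of models of order $d$ is denoted by $\kZ_d$.
\end{definition}

For integers $0\le k\le l<n$ and an operator $X$ which leaves $\kH_k$ and $\kH_{l+1}$ invariant, let $X_{k,l}$ be the compression of $X$ to $L^2(k,l+1)$. The map $X\mapsto X_{k,l}$ is multiplicative on such operators. We call a pair of vectors $(\psi,u)$ \emph{admissible for $(k,l)$} in either of the following cases:
\begin{itemize}
\item[(a)] $k=l$, and $\psi\in L^2(s,k+1)$, $u\in L^2(k,s)$ for some $s\in(k,k+1)$;
\item[(b)] $k<l$, and $\psi\in L^2(l,l+1)$, $u\in L^2(k,k+1)$.
\end{itemize}
The next two lemmas provide the change of similarity needed in case (b).

\begin{lem}\label{lem:theta}
Let $0\le k<l<n$. Choose $\mu$ with $2^\mu\le l<2^{\mu+1}$, and put $h:=2^{\mu+1}$. Let $\pi$ be the projection onto the span of those $v_j$ for which the remainder of $j$ modulo $h$ is at most $k$. Let $\theta v_j:=v_{j-l+k}$ if $j\equiv l\pmod h$, and $\theta v_j:=0$ otherwise. Then $\theta^2=0$, $\pi\theta=\theta$, and the following hold.
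\begin{itemize}
\item[(i)] $(I-\pi)r_i\pi=0$ for all $i$.
\item[(ii)] $\theta r_i=0$ for $i\le\mu$, and $\theta r_i=r_i\theta$ for $i>\mu$.
\end{itemize}
\end{lem}

\begin{proof}
The first two identities are immediate. Write $\C^n=\C^{n/h}\otimes\C^h$, according to the quotient and the remainder of the index on division by $h$. Then $\pi$ and $\theta$ act on the second factor. If $i>\mu$, then $h$ divides $2^i$, so $r_i$ acts on the first factor and commutes with both.

Let $i\le\mu$. Then $r_i$ annihilates $v_j$ for $j\ge h$, and it lowers indices. This gives (i). Its range is spanned by the $v_j$ with $j<2^i\le l$, and these are annihilated by $\theta$.
\end{proof}

For orthonormal vectors $f_1,\ldots,f_N$, the \emph{truncated shift} is $J:=\sum_{i=1}^{N-1}f_if_{i+1}^*$.

\begin{lem}\label{lem:tau}
Let $a$ in (\ref{eq:triangular}) be regular, let $E:=\spn\{e_1,\ldots,e_m\}$, and let $\Lambda>0$ and $0<\delta<1$. Then there are $\eta\in(0,\delta]$, an integer $N\ge2m$, and a linear map $\tau:E\to\C^N$ such that
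$$\|\eta J\tau-\tau a\|\le\delta,\qquad\|(I-2J^m)\tau\|\le\delta,\qquad\|Q\tau\xi\|\ge\Lambda\|\xi\|\quad(\xi\in E).$$
Here $J$ is the truncated shift for the standard basis $f_1,\ldots,f_N$, and $Q$ is the projection onto $\spn\{f_{m+1},\ldots,f_N\}$.
\end{lem}

\begin{proof}
The vectors $g_i:=a^{m-i}e_m$, $1\le i\le m$, form a basis of $E$, with $ag_1=0$ and $ag_i=g_{i-1}$ for $i\ge2$. Choose $C$ such that
$$C^{-1}\|\xi\|\le\Big(\sum_i|c_i|^2\Big)^{1/2}\le C\|\xi\|\quad\text{whenever }\xi=\sum_ic_ig_i.$$
For an integer $L\ge2$, put $N:=mL$ and
$$w_i:=\sum_{j=0}^{L-1}2^{-j}f_{jm+i},\qquad1\le i\le m.$$
Then $\|w_i\|\le2$, and $Jw_i=w_{i-1}$ for $i\ge2$. The vectors $Qw_i$ are mutually orthogonal and have norm at least $\frac12$. Moreover,
\begin{equation}\label{eq:w}
(I-2J^m)w_i=2^{1-L}f_{(L-1)m+i}.
\end{equation}
Put $\lambda:=2C\Lambda$ and, for $0<\eta\le\delta$, define $\tau g_i:=\lambda\eta^{1-i}w_i$. Since $\eta^{1-i}\ge1$, we have $\|Q\tau\xi\|\ge\Lambda\|\xi\|$. The map $\eta J\tau-\tau a$ annihilates $g_2,\ldots,g_m$ and sends $g_1$ to $\lambda\eta Jw_1$. Together with (\ref{eq:w}), this gives
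$$\|\eta J\tau-\tau a\|\le2C\lambda\eta,\qquad\|(I-2J^m)\tau\|\le C\lambda\eta^{1-m}2^{1-L}.$$
It remains to choose first $\eta$ small, and then $L$ large.
\end{proof}

\begin{prop}\label{prop:dense}
Let $0\le k\le l<n$, let $(\psi,u)$ be admissible for $(k,l)$, and let $\ep>0$. The elements $(T,R_0,R_1,\ldots)$ of $\kZ_d$ for which $T_{k,l}$ links $\psi$ to $u$ within $\ep$ form a dense open subset of $\kZ_d$.
\end{prop}

\begin{proof}
Openness follows from Lemma \ref{lem:link}(i). We show that every model of order $d$ can be approximated by models of order $d$ with the stated property.

If $U$ is as in Definition \ref{def:model}, conjugation by $U$ is a homeomorphism of the set of models of order $d$. The invertible operator $U_{k,l}$ maps each space $L^2(k,s)$, $k<s\le l+1$, onto itself. Hence the pair $\big((U_{k,l}^{-1})^*\psi,\,U_{k,l}u\big)$ is again admissible. Since the pair and $\ep$ are arbitrary, Lemma \ref{lem:link}(iii) allows us to assume that the given model has data $(a,(q_i),I)$. We write $e_1,\ldots,e_m$ for the normalized indicator functions of the partition of $a$, and $P$ for the projection onto their span $E$.

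\smallskip
\noindent\textsl{Case (a).} After a translation, $T_{k,k}=a$, $\psi\in L^2(s,1)$ and $u\in L^2(0,s)$, where $0<s<1$. By Remark \ref{rem:refine}, we may assume that $a$ is regular, that $s$ is a point of the partition, and that $\|\psi-P\psi\|<\ep$ and $\|u-Pu\|<\ep$. If $\|x\|\le1$ and $|\ip x\psi|\ge\ep$, then $\ip x{P\psi}\neq0$. So $\ip x{e_j}\ne0$ for some $e_j$ supported to the right of $s$. Since $Pu$ is supported to the left of $s$, Lemma \ref{lem:regular} gives $p$ with $p(0)=0$ and $p(a)x=Pu$.

\smallskip
\noindent\textsl{Case (b).} Write $\psi=\psi_0\otimes v_l$ and $u=u_0\otimes v_k$. We may assume that $\psi_0\neq0$. By Remark \ref{rem:refine}, we may also assume that $a$ is regular and that
\begin{equation}\label{eq:approx}
\|\psi_0-P\psi_0\|<\ep/2,\qquad\|u_0-Pu_0\|<\ep.
\end{equation}
From now on $a$ is fixed. Put $\Lambda:=4\|\psi_0\|/\ep$, let $0<\delta<1$, and take $\eta,N,\tau$ from Lemma \ref{lem:tau}. Add $N$ points to the right of the partition, and identify $f_1,\ldots,f_N$ with the normalized indicator functions of the new intervals, in increasing order. We regard $J,Q,\tau$ as operators on $\kH_1$, with $\tau=\tau P$. Thus
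\begin{equation}\label{eq:zero}
aJ=Ja=0,\qquad a\tau=0,\qquad\tau J=0.
\end{equation}

Let $\kappa,\rho\in[0,1]$. Let $D$ be multiplication by the function which equals $\rho^i$ on the interval of $f_i$, for $1\le i\le N$, and equals $1$ elsewhere. Put
$$\tilde a:=a+\eta J+\kappa\,e_mf_1^*,\qquad b:=a+\rho\,(\eta J+\kappa\,e_mf_1^*).$$
The step operator $\tilde a$ is regular when $\kappa>0$, and $b=D^{-1}\tilde aD$ when $\rho>0$. With $\mu,\pi,\theta$ as in Lemma \ref{lem:theta} and $\pi^\perp:=I-\pi$, put
$$\Delta:=I\otimes\pi+D\otimes\pi^\perp,\qquad W:=I+\tau\otimes\theta,$$
and
$$\tilde q_i(z):=\begin{cases}q_i(z)\big(1-2(z/\eta)^m\big)&\text{if }i\le\mu,\\q_i(z)&\text{if }i>\mu.\end{cases}$$
We have $W^{-1}=I-\tau\otimes\theta$, and $\theta$ strictly lowers indices. So $W\kH_s=\kH_s$ for all $s\le n$. Therefore, when $\rho>0$, the triple $(\tilde a,(\tilde q_i),\Delta W)$ is the data of a model of order $d$.

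To treat all entries of this model together, let $(q,\tilde q,r)$ stand for $(z,z,I)$ or for one of the triples $(q_i,\tilde q_i,r_i)$. The corresponding entry of the given model is $q(a)\otimes r$. Since $\pi^\perp r\pi=0$, the corresponding entry of the new model is
\begin{equation}\label{eq:X}
X(\kappa,\rho):=W^{-1}\Big(\tilde q(\tilde a)\otimes\pi r\pi+\tilde q(\tilde a)D\otimes\pi r\pi^\perp+\tilde q(b)\otimes\pi^\perp r\pi^\perp\Big)W.
\end{equation}
The right-hand side is defined and norm-continuous on the whole square $[0,1]^2$. For the triple $(z,z,I)$, we denote it by $T(\kappa,\rho)$.

\smallskip
\noindent\textsl{Observation 1:} There is a constant $C_0$, depending only on $a$ and the $q_i$, such that $\|X(0,0)-q(a)\otimes r\|\le C_0\delta$.

\smallskip
\noindent\textsl{Proof of Observation 1:} Let $\kappa=\rho=0$. Then $b=a$, $aD=a$ and $JD=0$. Since $a^m=0$, we have $\tilde q(a)=q(a)$. Since $\tilde q(0)=0$, we have $\tilde q(\tilde a)=q(a)+\tilde q(\eta J)$. The operator in parentheses in (\ref{eq:X}) is therefore $q(a)\otimes r+\tilde q(\eta J)\otimes r\pi$. Conjugating by $W$, and using (\ref{eq:zero}) and $\pi\theta=\theta$, we get
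\begin{equation}\label{eq:difference}
X(0,0)-q(a)\otimes r=\tilde q(\eta J)\otimes r\pi+\tilde q(\eta J)\tau\otimes r\theta-\tau q(a)\otimes\theta r.
\end{equation}
In the estimates which follow, the implied constants depend only on $a$ and $q$. The first term has norm at most $3\|q(\eta J)\|=O(\delta)$, because $q(0)=0$ and $\eta\le\delta$.

Suppose that $r=r_i$ with $i\le\mu$. Then $\theta r=0$, and
$$\|\tilde q(\eta J)\tau\|\le\|q(\eta J)\|\,\|(I-2J^m)\tau\|=O(\delta).$$
In the remaining cases, $\tilde q=q$ and $r\theta=\theta r$. The last two terms of (\ref{eq:difference}) then combine to $\big(q(\eta J)\tau-\tau q(a)\big)\otimes r\theta$. Its norm is $O(\delta)$, by Lemma \ref{lem:tau} and the identity
$$(\eta J)^j\tau-\tau a^j=\sum_{t=0}^{j-1}(\eta J)^t(\eta J\tau-\tau a)\,a^{j-1-t}.$$
This proves Observation 1.

\smallskip
\noindent\textsl{Observation 2:} If $\kappa>0$, then $T(\kappa,0)_{k,l}$ links $\psi$ to $u$ within $\ep$.

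\smallskip
\noindent\textsl{Proof of Observation 2:} We have $T(\kappa,0)=W^{-1}(\tilde a\otimes\pi+a\otimes\pi^\perp)W$. The compressions of $\pi$ and $\theta$ to $\spn\{v_k,\ldots,v_l\}$ are $v_kv_k^*$ and $v_kv_l^*$, respectively. Let $x=\sum_{j=k}^lx_j\otimes v_j$. If $p$ is divisible by $z^m$, then $p(a)=0$, and so
\begin{equation}\label{eq:orbit}
p\big(T(\kappa,0)_{k,l}\big)x=p(\tilde a)(x_k+\tau x_l)\otimes v_k.
\end{equation}
Suppose that $\|x\|\le1$ and $|\ip x\psi|\ge\ep$. By (\ref{eq:approx}), $|\ip{Px_l}{\psi_0}|\ge\ep/2$, whence $\|Px_l\|\ge2/\Lambda$. Lemma \ref{lem:tau} gives
$$\|Q(x_k+\tau x_l)\|\ge2-1>0.$$
Thus $x_k+\tau x_l$ has a non-zero coefficient at some position beyond $2m$ in the list $e_1,\ldots,e_m,f_1,\ldots,f_N$. By Lemma \ref{lem:regular}, applied to $\tilde a$, there is a polynomial $p$ divisible by $z^m$ with $p(\tilde a)(x_k+\tau x_l)=Pu_0$. In view of (\ref{eq:approx}) and (\ref{eq:orbit}), this proves Observation 2.

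\smallskip
Now let $\gamma>0$, and choose $\delta$ with $C_0\delta<\gamma$. By Observation 1 and continuity, we can fix $\kappa>0$ such that $\|X(\kappa,0)-q(a)\otimes r\|<\gamma$ for each of the $d+1$ triples $(q,\tilde q,r)$. For small $\rho>0$, the same inequalities hold for $X(\kappa,\rho)$. By Observation 2 and Lemma \ref{lem:link}(i), for small $\rho>0$ the operator $T(\kappa,\rho)_{k,l}$ also links $\psi$ to $u$ within $\ep$. This is the required approximation.
\end{proof}

\begin{thm}\label{thm:bounded}
Let $d\ge0$ and $n=2^d$. For all $(T,R_0,R_1,\ldots)$ in a residual subset of $\kZ_d$,
$$\Lat\big(T|_{\kH_n}\big)=\{\kH_s:0\le s\le n\}.$$
\end{thm}

\begin{proof}
Every $\kH_s$ is invariant under $T$, since this holds for models. Fix a countable dense subset of $L^2(s,t)$ for each pair of rationals $0\le s<t\le n$. Intersect the dense open sets of Proposition \ref{prop:dense} over all $k\le l$, all admissible pairs drawn from these subsets, and all $\ep\in\{1,\frac12,\frac13,\ldots\}$. Let $(T,R_0,R_1,\ldots)$ belong to the resulting residual set.

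Let $\kM\subseteq\kH_n$ be a non-zero invariant subspace. Let $\beta$ be the least number with $\kM\subseteq\kH_\beta$, and let $l$ be the integer with $l<\beta\le l+1$. Suppose that $\kH_k\subseteq\kM$ for some integer $0\le k<l$. Then $\kM\ominus\kH_k$ is invariant under $T_{k,l}$, and is not orthogonal to $L^2(l,l+1)$. By Lemma \ref{lem:link}(ii), it contains a dense subset of $L^2(k,k+1)$, so $\kH_{k+1}\subseteq\kM$. By induction from $k=0$, we obtain $\kH_l\subseteq\kM$.

The subspace $\kM\ominus\kH_l$ is invariant under $T_{l,l}$. For rational $s\in(l,\beta)$ it is not orthogonal to $L^2(s,l+1)$, and hence it contains $L^2(l,s)$. Therefore $\kM=\kH_\beta$.
\end{proof}

\section{Free algebras in the commutant of a unicellular operator}

We now let the order of the models tend to infinity. This makes arbitrarily long products of the operators $R_i$ non-zero, and leads to the main result.

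\begin{lem}\label{lem:increase}
For every $d\ge0$, we have $\kZ_d\subseteq\kZ_{d+1}$.
\end{lem}

\begin{proof}
Take a model of order $d$ with data $(a,(q_i),U)$, and put $n=2^d$. For $\rho>0$, let $D$ be multiplication by $\rho^i$ on the $i$-th interval of the partition of $a$, and by $1$ elsewhere. The operator $D^{-1}aD$ has entries $\rho^{j-i}a_{ij}$, $i<j$, so it tends to $0$ as $\rho\to0$. Consider the model of order $d+1$ with the same $a,q_0,\ldots,q_{d-1}$, with $q_d:=0$, and with the similarity $U\oplus(D\otimes I)$ on $\kH_n\oplus L^2(n,2n)$. Its operators $R_i$ are those of the given model, and its first entry is $T|_{\kH_n}\oplus(D^{-1}aD\otimes I)$. Let $\rho\to0$.
\end{proof}

Let $\kZ$ be the closure of $\bigcup_d\kZ_d$. Every element of $\kZ$ satisfies $T\kH_s\subseteq\kH_s$ for all $s$, and
\begin{equation}\label{eq:relations}
TR_i=R_iT,\qquad R_iR_j=0\quad(i\ge j),\qquad R_i\kH_t\subseteq\kH_{t-2^i}\quad(t\in\N).
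\end{equation}
Indeed, these are closed conditions, and they hold for models by (\ref{eq:r}). For a finite set $\Gamma=\{i_1<\cdots<i_p\}$ of non-negative integers, put
$$R_\Gamma:=R_{i_1}\cdots R_{i_p},\qquad\nu(\Gamma):=2^{i_1}+\cdots+2^{i_p},$$
with $R_\varnothing:=I$ and $\nu(\varnothing):=0$. Note that $\nu$ is injective.

\begin{lem}\label{lem:generic}
All elements of a residual subset of $\kZ$ have the following properties.
\begin{itemize}
\item[(i)] $\Lat T=\{\kH_s:0\le s\le\infty\}$.
\item[(ii)] For every $\Gamma$, the operator $R_\Gamma$ does not vanish on $\kH_{\nu(\Gamma)+1}$.
\end{itemize}
\end{lem}

\begin{proof}
\textsl{Proof of (i).} Let $s,\ep>0$, let $u\in\kH_s$, and let $\psi\in L^2(s,\infty)$ have bounded support. The elements of $\kZ$ for which $T$ links $\psi$ to $u$ within $\ep$ form an open set $\mathscr O$. We claim that it is dense.

Take any $d$ such that $\psi\in\kH_n$, where $n=2^d$, and any element of the residual subset of $\kZ_d$ given by Theorem \ref{thm:bounded}. Let $\ip x\psi\ne0$, and let $x'$ be the projection of $x$ onto $\kH_n$. Then $\ip{x'}\psi\neq0$, so the invariant subspace generated by $x'$ is $\kH_\beta$ for some $\beta>s$. The closure of $\{p(T)x':p(0)=0\}$ is an invariant subspace of codimension at most one in $\kH_\beta$. It is of the form $\kH_t$, and therefore equals $\kH_\beta$. In particular, it contains $u$. Since $p(T)x=p(T)x'$ when $p(0)=0$, our element lies in $\mathscr O$. Thus the closure of $\mathscr O$ contains $\kZ_d$ for all large $d$, and the claim follows from Lemma \ref{lem:increase}.

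Intersect these sets $\mathscr O$ over rational $s$ and $\ep$, and over countable dense sets of $u$ and $\psi$. For an element of the intersection, let $\kM\in\Lat T$, and let $\beta\in[0,\infty]$ be least with $\kM\subseteq\kH_\beta$. For rational $0<s<\beta$, the subspace $\kM$ is not orthogonal to $L^2(s,\infty)$, so $\kH_s\subseteq\kM$ by Lemma \ref{lem:link}(ii). Hence $\kM=\kH_\beta$.

\smallskip
\noindent\textsl{Proof of (ii).} Fix a non-empty $\Gamma=\{i_1<\cdots<i_p\}$. The condition is open, and we show that it is dense. By Lemma \ref{lem:increase}, it is enough to approximate a model of order $d>i_p$. By Remark \ref{rem:refine}, we may assume that $a$ is regular for a partition with more than $p$ intervals, so that $a^p\ne0$. After a further small perturbation, each $q_i$ has a simple zero at $0$. Since $a$ is nilpotent, the operator $F:=\prod_{i\in\Gamma}q_i(a)$ is the product of $a^p$ and an invertible operator. Thus $F\neq0$. Now
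$$R_\Gamma=U^{-1}(F\otimes r_{i_1}\cdots r_{i_p})U\ \text{ on }\kH_{2^d},\qquad r_{i_1}\cdots r_{i_p}v_{\nu(\Gamma)}=v_0,$$
and $U$ maps $\kH_{\nu(\Gamma)+1}$ onto itself. So $R_\Gamma$ does not vanish on this subspace.
\end{proof}

\begin{thm}\label{thm:main}
For every $\ep>0$ there are compact operators $T,A_1,A_2,\ldots$ on $L^2(0,1)$ with the following properties.
\begin{itemize}
\item[(i)] $\Lat T=\Lat V$, and $\|T-V\|<\ep$.
\item[(ii)] Each $A_j$ commutes with $T$, and $f(A_1,A_2,\ldots)\neq0$ for every non-zero polynomial $f$ in non-commuting variables.
\end{itemize}
\end{thm}

\begin{proof}
Choose $0<\delta<1$ with $\sqrt\delta<\ep/2$, and put $\varphi(s):=\delta^s$. The formula $\Omega g:=|\varphi'|^{1/2}(g\circ\varphi)$ defines a unitary operator from $L^2(0,1)$ onto $\kH_\infty$, which maps $L^2(\delta^s,1)$ onto $\kH_s$. Thus $\tilde V:=\Omega V\Omega^*$ has lattice $\{\kH_s:0\le s\le\infty\}$. It suffices to prove the theorem on $\kH_\infty$, with $\tilde V$ in place of $V$.

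\smallskip
\noindent\textsl{Proof of (i).} Let $P_1$ be the projection onto $\kH_1$. The norm of $\tilde V-\tilde VP_1$ equals that of the restriction of $V$ to $L^2(0,\delta)$, which is at most $\sqrt\delta$. The operator $\tilde VP_1$ has a square-integrable kernel supported in the triangle $\{(s,t):0<s<t<1\}$. Kernels of step operators are dense in $L^2$ of this triangle. Hence $(\tilde VP_1,0,0,\ldots)\in\kZ_0\subseteq\kZ$. By Baire's theorem, there is an element $(T,R_0,R_1,\ldots)$ of $\kZ$ which has both properties in Lemma \ref{lem:generic} and satisfies $\|T-\tilde VP_1\|<\ep/2$. This $T$ satisfies (i).

\smallskip
\noindent\textsl{Proof of (ii).} Choose numbers $\gamma_i>0$ with $\sum_i\gamma_i\|R_i\|<\infty$, and a map $\sigma:\{0,1,2,\ldots\}\to\{1,2,\ldots\}$ which takes each value infinitely often. The operators
$$A_j:=\sum_{\sigma(i)=j}\gamma_iR_i$$
are compact and commute with $T$. Let $f$ be a non-zero polynomial in non-commuting variables $z_1,z_2,\ldots$. By (\ref{eq:relations}), a product of the $R_i$ vanishes unless its indices increase strictly. So there is an absolutely convergent expansion
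$$f(A_1,A_2,\ldots)=\sum_\Gamma c_\Gamma R_\Gamma.$$
For $\Gamma=\{i_1<\cdots<i_p\}$, the number $c_\Gamma$ is $\gamma_{i_1}\cdots\gamma_{i_p}$ times the coefficient of the word $z_{\sigma(i_1)}\cdots z_{\sigma(i_p)}$ in $f$. Every word arises from some $\Gamma$, so not all $c_\Gamma$ vanish.

Among the sets with $c_\Gamma\neq0$, let $\Gamma_0$ have the least value of $\nu$. For any other such set, $\nu(\Gamma)\ge\nu(\Gamma_0)+1$, so $R_\Gamma$ vanishes on $\kH_{\nu(\Gamma_0)+1}$ by (\ref{eq:relations}). On this subspace, $f(A_1,A_2,\ldots)$ therefore agrees with $c_{\Gamma_0}R_{\Gamma_0}$, which is non-zero there by Lemma \ref{lem:generic}(ii).
\end{proof}

\begin{remark}
The operator $T$ is injective and has dense range, since $\Lat T$ has no member of dimension or codimension one. Being compact and without eigenvalues, it is quasinilpotent. The simplest non-commuting pair in its commutant is given by $R_0R_1\neq0=R_1R_0$.
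\end{remark}

\section{One-dimensional extensions of weighted shift operators}

The lattice of a Donoghue backward shift has order type $\omega+1$. We show here that one more invariant subspace is enough for the commutant to be non-abelian.

\begin{prop}\label{prop:shift}
\begin{itemize}
\item[(i)] If $T$ is compact and $\Lat T$ is well-ordered of type at most $\omega+1$, then $\{T\}'$ is abelian.
\item[(ii)] There is a compact operator $T$, with $\Lat T$ of order type $\omega+2$, whose commutant contains an operator $S$ and a rank-one operator $Y$ such that $SY=Y$ and $YS=0$.
\end{itemize}
\end{prop}

\begin{proof}
\textsl{Proof of (i).} By the Aronszajn--Smith theorem \cite{AS}, a compact operator on a space of dimension greater than one has a non-trivial invariant subspace. Hence consecutive members of $\Lat T$ differ by one dimension, and the finite-dimensional members of $\Lat T$ have dense union. Each of them is invariant under $\{T\}'$, by the result of Rosenthal quoted in the introduction. The restriction of $T$ to each of them is a unicellular matrix, which has an abelian commutant. Thus every commutator of elements of $\{T\}'$ vanishes on a dense set.

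\smallskip
\noindent\textsl{Proof of (ii).} Let $e_1,e_2,\ldots$ be the standard basis of $\ell^2$. We first construct a compact backward shift $B$ with positive weights, as the limit of its truncations $B_j$ to the first $m_j$ coordinates. Put $m_1:=1$ and $B_1:=0$. Given $B_j$, put $m_{j+1}:=(j+2)m_j$, let $J_j$ be the truncated shift for $e_{m_j+1},\ldots,e_{m_{j+1}}$, and put
$$B_{j+1}:=B_j+\eta_jJ_j+\kappa_j\,e_{m_j}e_{m_j+1}^*.$$
For any $\eta_j>0$, the choice $\kappa_j=0$ would give $(B_{j+1}/\eta_j)^{m_j}=J_j^{m_j}$. By this and Lemma \ref{lem:regular}, for all small $\kappa_j>0$ the operator $B=B_{j+1}$ satisfies the following two conditions:
\begin{gather}
\big\|(B/\eta_j)^{m_j}-J_j^{m_j}\big\|<2^{-j},\label{eq:power}\\
B\text{ links }e_i\text{ to }e_{i-1}\text{ within }1/j,\quad\text{for }2\le i\le m_{j+1}.\label{eq:shiftlink}
\end{gather}
By Lemma \ref{lem:link}(i), there is $\gamma_j\in(0,1/j)$ such that both conditions hold for every compact $B$ with $\|B-B_{j+1}\|\le\gamma_j$. We require all weights chosen at later stages to be at most $\gamma_j$. The limit $B$ is then compact, and satisfies (\ref{eq:power}) and (\ref{eq:shiftlink}) for all $j$. By Lemma \ref{lem:link}(ii), an invariant subspace of $B$ which is not orthogonal to $e_i$ contains $e_{i-1}$. So $\Lat B$ consists of $\{0\}$, the spaces $\spn\{e_1,\ldots,e_i\}$, and $\ell^2$.

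The contractions $J_j^{m_j}$ act on mutually orthogonal subspaces. By (\ref{eq:power}), the series
$$F:=I-2\sum_{j\ge1}(B/\eta_j)^{m_j}$$
converges strongly, and $F$ differs from $I-2\sum_jJ_j^{m_j}$ by a compact operator. Clearly $FB=BF$ and $Fe_1=e_1$. The vectors
$$y_j:=\sum_{t=0}^j2^{-t}e_{(t+1)m_j+1}$$
have disjoint supports, and $1\le\|y_j\|\le2$. As in (\ref{eq:w}), we have $\|(I-2J_j^{m_j})y_j\|=2^{-j}$. Since $y_j\to0$ weakly, it follows that $By_j\to0$ and $Fy_j\to0$ in norm. Choose an infinite set $\Sigma$ with $\sum_{j\in\Sigma}(\|By_j\|+\|Fy_j\|)<\infty$, and put
$$x:=\sum_{j\in\Sigma}By_j,\qquad w:=\sum_{j\in\Sigma}Fy_j.$$
Then $Bw=Fx$. Also $x\notin\ran B$, because a preimage of $x$ would agree, from the second coordinate onwards, with the formal sum $\sum_{j\in\Sigma}y_j$, which is not square-summable. On $\ell^2\oplus\C$, define
$$T:=\begin{pmatrix}B&x\\0&0\end{pmatrix},\qquad S:=\begin{pmatrix}F&w\\0&0\end{pmatrix},\qquad Y:=\begin{pmatrix}0&e_1\\0&0\end{pmatrix}.$$
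Then $T$ is compact, $TS=ST$, $TY=YT=0$, $SY=Y$ and $YS=0$.

Finally, let $\kM\in\Lat T$ not be contained in $\ell^2$. It contains a vector $y\oplus1$, and hence also $(By+x)\oplus0$. The vector $By+x$ is not in $\ran B$, so it is not finitely supported. It is therefore cyclic for $B$, and $\kM=\ell^2\oplus\C$. Thus $\Lat T$ is obtained from $\Lat B$ by adding a greatest element, and has order type $\omega+2$.
\end{proof}

\section{Concluding remarks}

Foia\c{s} and Williams \cite{FW} showed that a unicellular operator, unlike a Jordan block, can have more than one point in its spectrum. Theorem \ref{thm:main} shows that the analogy also fails for the commutant, even when the operator is compact and quasinilpotent. Proposition \ref{prop:shift}(i) shows that certain chains nevertheless force commutativity. Our constructions rely on compactness, through Lemma \ref{lem:link}(i), so they say nothing about operators without invariant subspaces. This leaves the following problem open.

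\medskip
\noindent{\bf Question:}
\textsl{Which chains of subspaces occur as $\Lat T$ for an operator $T$ with non-abelian commutant? In particular, does the chain consisting of $\{0\}$ and $\kH$ occur?}

\end{document}
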